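# The d/u Ratio at Very High x from Hard Gluon Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The value $d/u=1/5$ at $x\to1$ is the standard perturbative QCD benchmark for the proton. It was derived for an SU(6) wave function. We calculate the leading $(1-x)^3$ terms of $u$ and $d$ at lowest order in the hard coupling, for an arbitrary proton distribution amplitude and for interacting spectators. The ratio is fixed by four integrals of the distribution amplitude and four vacuum matrix elements. It reduces to $1/5$ for a symmetric amplitude and a chirally symmetric vacuum. The main $d$ quark integral has a zero, and the first moments from lattice QCD lie close to it. With these moments and free spectators we obtain $d/u=0.003$ and $F_2^n/F_2^p=0.253$, instead of $1/5$ and $3/7$. Over the lattice error range we find $d/u<0.019R$, where $R$ is a ratio of isovector to isoscalar spectator matrix elements that equals one for free quarks. Evolution toward the symmetric limit is too slow to be observed. The largest uncertainty that we can quantify comes from higher moments: published model amplitudes give $0.01$ to $0.11$.

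## 1 Introduction

Yang and Bodek [1] corrected NMC deuteron data for nuclear binding and found $d/u\to0.2\pm0.02$ as $x\to1$. They noted the agreement with the value $1/5$ of Farrar and Jackson [2], as had Melnitchouk and Thomas [3]. The data have since improved greatly [4]. The latest global fits [5] constrain the ratio up to $x\simeq0.8$, but the endpoint remains an extrapolation. The theoretical benchmark has not changed: $1/5$ is identified with hard gluon exchange, and zero with scalar diquark dominance [6].

The framework for going further is known. Lepage and Brodsky [7] expressed hard amplitudes through the proton distribution amplitude (DA). Gunion, Nason and Blankenbecler [8] calculated the large-$x$ structure functions and their power corrections, and we claim no novelty for results on symmetric wave functions. Yuan and Avakian et al. [9] wrote the quark distributions as convolutions with the DA and used representative diagrams to find the powers of $1-x$. For the pion, Ji, Ma and Yuan [10] absorbed the infrared-sensitive spectator integral into a vacuum matrix element, an idea that we adopt. The idea that the DA favors the $u$ quark with the proton's helicity is due to Chernyak and Zhitnitsky [11]. In soft wave-function models this asymmetry is known to suppress $d/u$ [12].

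To our knowledge, the hard-scattering value of $d/u$ has not been given for a general DA with interacting spectators, or evaluated with lattice input. We do both here, and conclude that hard gluon exchange does not imply $d/u=1/5$.

We assume leading-power hard-scattering factorization [7,9,10], on which the benchmark itself rests, and use the lowest-order hard kernel. We do not prove factorization to all orders. For baryons it has known complications at higher loops [13].

## 2 Calculation of the hard amplitude at high x

Let $p$ be the proton momentum, with its mass neglected, and let $n$ be a null vector with $2p\cdot n=1$. We write $\hat a=\gamma\cdot a$ and $\bar y=1-y$. In the gauge $n\cdot A=0$, the distribution of flavor $f$ is, up to a constant,

$$
q_f(x)\propto\sum_X\delta(1-x-2n\cdot P_X)\,\big|\langle X|\hat n\,\psi_f(0)|p\rangle\big|^2 . \tag{1}
$$

The incoming quarks have momenta $y_ip$, and quark 1 is struck. A spectator of mass $m$ leaves with momentum

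$$
k_j=z_jp+\omega_jn+k_{j\perp},\qquad \omega_j=\frac{\mathbf k_{j\perp}^2+m^2}{z_j},\qquad z_2+z_3=1-x .
$$

Thus $\omega=\omega_2+\omega_3$ grows as $1/(1-x)$ and sets the hard scale $\mu_h^2$. At leading power we put $k_j=\omega_jn$ in the hard diagrams.

Two gluons must be exchanged. The three-gluon vertex has zero color factor. Six diagrams remain, since any one of the three quark lines can couple to both gluons, in either order. Each has color factor $(-2/3)^2$, four vertices, two quark propagators and two gluon propagators. We omit the factors common to all six.

Define the spectator currents $J_j^\mu=\bar u(\omega_jn)\gamma^\mu u(y_jp)$. They are orthogonal to $p$ and $n$, so the gauge terms drop out of any propagator attached to them. They are circular polarization vectors. If the spectators have equal helicities, then $J_2\cdot J_3=0$ and $\hat J_2\hat J_3=0$, and every diagram below vanishes. This is the helicity rule of Ref. [2].

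We therefore take the helicities of quarks $1,2,3$ to be $\uparrow\downarrow\uparrow$. With $u_1=u(y_1p)$, the Fierz identity and the Dirac equation give

$$
\hat J_3u_1=0,\qquad \hat J_3\hat J_2u_1=2J_2\cdot J_3\,u_1,\qquad \hat p\hat n\,u_1=u_1 .
$$

Suppose first that both gluons couple to quark 1. The diagram in which the gluon from quark 3 is absorbed first vanishes. The other is

$$
M_1=\hat n\,\frac{\hat p-\omega\hat n}{-\omega}\,\hat J_3\,
\frac{\bar y_3\hat p-\omega_2\hat n}{-\bar y_3\omega_2}\,\hat J_2u_1\,
\frac1{y_2\omega_2\,y_3\omega_3}
=\frac{2J_2\cdot J_3\;\hat nu_1}{\bar y_3y_2y_3\,\omega\omega_2\omega_3}. \tag{2}
$$

Suppose next that both gluons couple to quark 3. Quark 1 then absorbs one gluon, of momentum $\ell=\bar y_1p-\omega n$, and its line gives $-2p^\mu\hat nu_1/\omega$. The numerator of this gluon's propagator gives

$$
2p_\mu\Big(g^{\mu\nu}-\frac{\ell^\mu n^\nu+n^\mu\ell^\nu}{n\cdot\ell}\Big)=\frac{4\omega}{\bar y_1}\,n^\nu .
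$$

Since $\bar u(\omega_3n)\hat n=0$, quark 3 must emit this gluon before it absorbs the other. Its line is then

$$
\bar u(\omega_3n)\,\hat J_2\,\frac{-y_2\hat p+\omega\hat n}{-y_2\omega}\,\hat n\,u(y_3p)=\frac{J_2\cdot J_3}{\omega}.
$$

The gluon denominators are $-\bar y_1\omega$ and $-y_2\omega_2$, so

$$
M_3=-\frac{4J_2\cdot J_3\;\hat nu_1}{\bar y_1^2\,y_2\,\omega_2\,\omega^2}. \tag{3}
$$

Exchanging the labels 2 and 3 gives $M_2$. With $\xi=(\omega_2-\omega_3)/\omega$, the sum is

$$
M=-\frac{2J_2\cdot J_3\;\hat nu_1}{\omega\omega_2\omega_3}\,K,\qquad
K=\frac1{y_2y_3}\left[\frac{y_1-y_3}{\bar y_1\bar y_3}+\xi\,\frac{y_2-y_3}{\bar y_1^2}\right]. \tag{4}
$$

The kernel vanishes at $y_1=y_2=y_3=1/3$. The leading term therefore arises entirely from unequal sharing of momentum, which makes it very sensitive to an asymmetry of the DA.

As a check, consider the lowest-order kernel of the elastic form factor for a photon striking quark 1 [7,11]. With outgoing fractions $v_i$, it is proportional to

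$$
T_1=\frac{2}{\bar y_1^2\bar v_1^2}\Big(\frac1{y_2v_2}+\frac1{y_3v_3}\Big)
-\frac1{y_2y_3v_2v_3}\Big(\frac1{\bar y_3\bar v_1}+\frac1{\bar y_1\bar v_3}\Big). \tag{5}
$$

Set $v_{2,3}=t\,\omega_{2,3}$ and let $t\to0$, so that the outgoing struck quark becomes an eikonal line. Then $T_1\to K/(t^3\omega\omega_2\omega_3)$, in agreement with Eq. (4).

The DA enters through the parts of $K$ that are even and odd in $\xi$:

$$
E[\phi]=\frac1{30}\int[dy]\,\frac{(y_1-y_3)\,\phi(y)}{y_2y_3\,\bar y_1\bar y_3},\qquad
O[\phi]=\frac1{30}\int[dy]\,\frac{(y_2-y_3)\,\phi(y)}{y_2y_3\,\bar y_1^2}. \tag{6}
$$

Here $[dy]=d^3y\,\delta(1-\sum y_i)$, and the proton DA is normalized to $\int[dy]\,\phi=1$.

## 3 Spectator effects at high x

The spectator transverse momenta stay small as $x\to1$, so the spectators cannot in general be treated as free.

Let $\chi^\dagger_{i\lambda}(\omega)$ be the large component of the field that creates a quark of flavor $i$ and helicity $\lambda$ moving along $n$. It is joined to the origin by a gauge link along $p$ and Fourier transformed along that ray. We normalize it so that $\langle k|\chi^\dagger(\omega)|0\rangle=\sqrt\omega\,\delta(\omega-2p\cdot k)$ for a free quark. By Eq. (4), the hard scattering produces only the states

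$$
|V_{ij}^\pm\rangle=\int\frac{d\omega_2\,d\omega_3}{\omega\omega_2\omega_3}\,w_\pm\;
Y^{aa'}\epsilon^{a'bc}\chi^{b\dagger}_{i\downarrow}(\omega_2)\,\chi^{c\dagger}_{j\uparrow}(\omega_3)|0\rangle,
\qquad w_+=1,\quad w_-=\xi . \tag{7}
$$

Here $Y$ is the gauge link of the struck quark along $n$. These states have isospin $I=0$ or $1$, with

$$
V_{ud}=\frac{V_1+V_0}{\sqrt2},\qquad V_{du}=\frac{V_1-V_0}{\sqrt2},
$$

and $V_{uu}$ is in the same multiplet as $V_1$. All spectator interactions are contained in four non-negative functions,

$$
S_I^\pm(\epsilon)=\langle V_I^\pm|\,\delta(\epsilon-2n\cdot P)\,|V_I^\pm\rangle,\qquad \epsilon=1-x, \tag{8}
$$

where $P$ is the momentum operator and the color $a$ is summed.

There are no interference terms. Isospin forbids those between different $I$. A reflection in a plane containing the collision axis leaves $p$, $n$ and the vacuum unchanged, and reverses both helicities. For fixed $I$, reordering the two fields shows that it acts as $\omega_2\leftrightarrow\omega_3$, up to a phase. Hence $V_I^+$ and $V_I^-$ have opposite reflection eigenvalues and do not interfere.

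Boost invariance fixes the power of $\epsilon$. Under $p\to\lambda p$ and $n\to n/\lambda$, the states (7) scale as $\lambda^{-2}$, and the delta function becomes $\lambda\,\delta(\lambda\epsilon-2n\cdot P)$. Thus $S(\epsilon)=\lambda^{-3}S(\lambda\epsilon)$, and all four functions are proportional to $(1-x)^3$ at fixed renormalization scale.

We now include flavor. Let $\tilde\phi(y_1,y_2,y_3)=\phi(y_3,y_2,y_1)$. The components $u_\uparrow u_\downarrow d_\uparrow$ and $d_\uparrow u_\downarrow u_\uparrow$ of the proton have amplitudes $\phi$ and $\tilde\phi$. The proton has no $I=3/2$ part, so $u_\uparrow d_\downarrow u_\uparrow$ has amplitude $-\phi-\tilde\phi$. Removing a $d$ quark therefore leaves $\tilde\phi\,V_{uu}$, while removing a $u$ quark leaves

$$
\phi\,V_{ud}-(\phi+\tilde\phi)V_{du}=\frac{(2\phi+\tilde\phi)V_0-\tilde\phi\,V_1}{\sqrt2}.
$$

Here $\phi V$ stands for $E[\phi]V^++O[\phi]V^-$.

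Define $\phi_0=(2\phi+\tilde\phi)/3$ and $\phi_1=\tilde\phi$, and write $E_I=E[\phi_I]$ and $O_I=O[\phi_I]$. Equation (1) gives $d\propto W_1$ and $u\propto(9W_0+W_1)/2$ with a common constant, so that

$$
\boxed{\;\frac du=\frac{2W_1}{9W_0+W_1},\qquad W_I=E_I^2\,S_I^++O_I^2\,S_I^-\;} \tag{9}
$$

All quantities are evaluated at $\mu_h$, so the ratio retains a logarithmic dependence on $1-x$. DGLAP evolution to a higher scale acts equally on both flavors and preserves the ratio of coefficients of a common power of $1-x$ [14].

Equation (9) shows what the value $1/5$ assumes. For a symmetric DA, $\phi=\tilde\phi$, we have $E_0=E_1$ and $O_0=O_1$. The two fields in Eq. (7) have opposite chirality, so the $V_{ij}$ form one irreducible multiplet of $SU(2)_L\times SU(2)_R$. A chirally symmetric vacuum would then give $S_0^\pm=S_1^\pm$. Together these two conditions give $W_0=W_1$ and $d/u=1/5$. In QCD the DA is asymmetric and chiral symmetry is broken.

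For arbitrary spectator dynamics, dropping non-negative terms from the denominator of Eq. (9) gives

$$
\frac du\le\frac{2R}{9}\,\frac{E_1^2+O_1^2}{E_0^2},\qquad R=\frac{\max(S_1^+,S_1^-)}{S_0^+}. \tag{10}
$$

For free spectators of any common mass $m$, the functions (8) can be calculated. They do not depend on $I$. The phase space of each quark is $dz\,d^2k_\perp/z=\pi\,dz\,d\omega\,\theta(z\omega-m^2)$. Integrating over $z_2$ and $z_3$, and then over $\omega$ at fixed $\xi$, we find

$$
S^\pm\propto\int\frac{d\omega_2\,d\omega_3\,w_\pm^2}{\omega^2\omega_2\omega_3}
\Big(\epsilon-\frac{m^2}{\omega_2}-\frac{m^2}{\omega_3}\Big)_+
=\frac{\epsilon^3}{48m^4}\int_{-1}^1d\xi\,(1-\xi^2)\,w_\pm^2 ,
$$

where $(\cdot)_+$ is the positive part. Hence $S^-/S^+=1/5$ and $R=1$. The mass cancels, and $d/u$ depends only on the DA:

$$
W_I\propto E_I^2+\tfrac15\,O_I^2\qquad\text{(free spectators)}. \tag{11}
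$$

## 4 The d/u ratio at very high x

All the integrals we need follow from one formula. Take $\phi=120\,y_1^{a+1}y_2^{b+1}y_3^{c+1}$ and use $(y_1-y_3)/(\bar y_1\bar y_3)=1/\bar y_1-1/\bar y_3$. Each term of Eq. (6) is then a product of two beta functions, and

$$
E=\frac{C\,(a-c+1)}{(b+c+1)(a+b+2)},\quad
O=\frac{C\,(b-c)}{(b+c+1)(b+c+2)},\quad
C=\frac{4\,(a+1)!\,b!\,c!}{(a+b+c+2)!}. \tag{12}
$$

With gamma functions, this also holds for non-integer exponents wherever the integrals converge.

The standard expansion of the DA [15,16] is $\phi=120y_1y_2y_3\,(1+\sum\varphi_{nk}P_{nk})$, with

$$
\begin{aligned}
P_{10}&=21(y_1-y_3),\qquad P_{11}=7(y_1-2y_2+y_3),\\
P_{20}&=\tfrac{63}{10}\big[3(y_1-y_3)^2-3y_2(y_1+y_3)+2y_2^2\big],\\
P_{21}&=\tfrac{63}{2}(y_1-3y_2+y_3)(y_1-y_3),\\
P_{22}&=\tfrac95\big[y_1^2+9y_2(y_1+y_3)-12y_1y_3-6y_2^2+y_3^2\big].
\end{aligned}
$$

Through this order, Eq. (12) gives

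$$
\begin{aligned}
E_I&=1+\tfrac{14}3\varphi_{11}+\tfrac{49}5\varphi_{20}+\tfrac{11}{10}\varphi_{22}
+s_I\big(\tfrac{56}3\varphi_{10}+\tfrac{35}2\varphi_{21}\big),\\
O_I&=-\tfrac73\varphi_{11}+\tfrac7{10}\varphi_{20}+\tfrac75\varphi_{22}
+s_I\big(\tfrac73\varphi_{10}-\tfrac72\varphi_{21}\big),
\end{aligned} \tag{13}
$$

where $s_0=1/3$ and $s_1=-1$.

The two large coefficients can be checked against published form factor calculations. For a DA antisymmetric under $1\leftrightarrow3$, only $T_1$ contributes to the $d$ quark form factor. By Eq. (5) that contribution is proportional to $\tfrac12(E^2+O^2-B^2)$, where $B=\frac1{30}\int[dy]\,\phi/(y_2y_3\bar y_3)$. For $P_{10}$ and $P_{21}$ one has $B=7/3$ and $B=0$. We obtain $1568/9$ and $637/4$, which are the corresponding coefficients in Ref. [17].

The continuum-extrapolated lattice calculation of Bali et al. [15] gives, at 2 GeV,

$$
\varphi_{10}=0.055\pm0.008,\qquad \varphi_{11}=0.036\pm0.008 . \tag{14}
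$$

We have divided the entries of their Table IV by $f_N$ and added errors in quadrature. The mean fractions are $\langle y_i\rangle=(0.40,\,0.31,\,0.29)$. Keeping these moments and setting the higher ones to zero gives

$$
E_1=1+0.168-1.027=0.141,\qquad E_0=1.510 .
$$

The modest asymmetry of the DA cancels nearly all of the main $d$ quark amplitude. With $O_1=-0.212$ and $O_0=-0.041$, free spectators give

$$
\frac du=0.003,\qquad \frac{F_2^n}{F_2^p}=\frac{1+4d/u}{4+d/u}=0.253 . \tag{15}
$$

When both moments vary independently over the ranges (14), we have $|E_1|\le0.328$, $|O_1|\le0.250$ and $E_0\ge1.423$. Equations (9)–(11) then give

$$
\frac du<0.014\quad\text{(free spectators)},\qquad \frac du<0.019\,R\quad\text{(any spectators)} . \tag{16}
$$

To recover $W_1=W_0$ one would need $R>11$, or $R\ge35$ at the central values. The known spin-dependent forces favor the isoscalar pair, so we expect $R\lesssim1$, although we have not proved this.

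The zero of $E_1$ is not a product of the truncation. If $\phi=y_1g$ with $g$ any function symmetric under $1\leftrightarrow3$, the integrand of $E[\tilde\phi]$ is antisymmetric and $E_1=0$ exactly. The lattice DA is close to this form, since it equals $120y_1y_2y_3\,(2.41y_1+0.50y_2+0.10y_3)$.

We use two approaches to assess the higher moments. The first is an untruncated family, $\phi\propto\prod_i y_i^{\alpha_i-1}$ with $\alpha_i=N\langle y_i\rangle$. It has the lattice first moments for every $N$. Its variance is proportional to $1/(N+1)$, and $N=6$ corresponds to the asymptotic width. The integrals converge for $N>5$.

Let $D=\alpha_1-\alpha_3$, $A=\alpha_2+\alpha_3-2$, $A'=\alpha_1+\alpha_2-2$ and $h=(\alpha_3-1)/(\alpha_1-1)$. Equation (12) gives

$$
r\equiv\frac{E_1}{E[\phi]}=h\,\frac{1-1/A}{1-1/A'}\,\frac{1-D}{1+D},\qquad
r'\equiv\frac{|O_1|}{E[\phi]}=h\,\frac{A-1}{A'-1}\,\frac{\alpha_1-\alpha_2}{1+D}.
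$$

Consider $5<N\le12$, which extends down to about half the asymptotic variance. Here $0<h<0.653$, $1<A<A'$ and $0.55<D\le1.32$, so $-0.091<r<0.190$. Each factor of $r'$ increases with $N$, so $r'<0.232$. For free spectators,

$$
\frac du\le\frac{2\,(r^2+r'^2/5)}{(2+r)^2}<0.02 . \tag{17}
$$

The last step uses the fact that the middle expression has a single minimum in $r$, and so is largest at an end of the interval. The actual values at $N=6,9,12$ are $0.003$, $0.003$ and $0.010$. Some restriction on the shape is necessary, since the zero-width limit gives about $0.5$.

The second approach uses published models. Table 1 gives the results for the sum-rule amplitudes COZ and KS, the Bolz–Kroll amplitude BK, and the form factor fits ABO1 and ABO2.

**Table 1.** The ratio $d/u$ for free spectators, from Eqs. (9), (11) and (13). Model parameters are central values at $\mu^2=2\ \mathrm{GeV}^2$ from the compilation in Ref. [16].

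| DA | $\varphi_{10}$ | $\varphi_{11}$ | $\varphi_{20}$ | $\varphi_{21}$ | $\varphi_{22}$ | $E_0$ | $E_1$ | $d/u$ |
|---|---|---|---|---|---|---|---|---|
| Asymptotic | 0 | 0 | 0 | 0 | 0 | 1 | 1 | 0.200 |
| Lattice (2 GeV) | 0.055 | 0.036 | – | – | – | 1.51 | 0.14 | 0.003 |
| COZ | 0.163 | 0.194 | 0.41 | 0.06 | −0.163 | 7.11 | 1.65 | 0.012 |
| BK | 0.0357 | 0.0357 | 0 | 0 | 0 | 1.39 | 0.50 | 0.029 |
| ABO2 | 0.05 | 0.05 | 0.038 | −0.018 | −0.13 | 1.67 | 0.84 | 0.058 |
| KS | 0.144 | 0.169 | 0.56 | −0.01 | −0.163 | 7.94 | 4.58 | 0.072 |
| ABO1 | 0.05 | 0.05 | 0.075 | −0.027 | 0.17 | 2.31 | 1.69 | 0.113 |

Every asymmetric entry lies below $1/5$, but the spread is wider than the range in Eq. (16). The most important unknown is $\varphi_{21}$. A value near $-\frac{16}{15}\varphi_{10}\simeq-0.06$ would restore $d/u\simeq1/5$ by accident, and existing fits do not exclude it.

Finally, $\mu_h$ grows as $x\to1$, and the DA evolves toward its asymptotic form. In that formal limit Eq. (9) becomes $2\rho/(9+\rho)$ with $\rho=S_1^+/S_0^+$, which is $1/5$ for free spectators. With three flavors and $L=\alpha_s(\mu_h)/\alpha_s(2\ \mathrm{GeV})$, the first moments scale as [7]

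$$
\varphi_{10}\propto L^{20/81},\qquad \varphi_{11}\propto L^{8/27}.
$$

We start from Eq. (15) and use one-loop running with $\alpha_s(2\ \mathrm{GeV})=0.3$. Reducing $1-x$ by four orders of magnitude gives $L\simeq1/3$ and raises $d/u$ only to $0.014$. Reaching $d/u=0.1$ requires $L\simeq1/250$, or about 500 orders of magnitude in $1-x$. The asymptotic DA is therefore irrelevant to any extrapolation of data.

## 5 Conclusion

Equation (9) gives the lowest-order hard-scattering value of $d/u$ for any distribution amplitude and any spectator dynamics. It contains the Farrar–Jackson value as a special case. With the lattice first moments and free spectators it gives $d/u=0.003$, and the ratio stays below $0.02$ over a broad range of untruncated shapes.

An extrapolation to $0.2$, such as that of Ref. [1], is thus not by itself a confirmation of perturbative QCD. Likewise, an extrapolation to nearly zero is not evidence against hard gluon exchange. The prediction $\Delta q/q\to1$ is unchanged.

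These results concern the leading power of $1-x$. They do not determine $d/u$ at $x\le0.8$, and a small leading coefficient makes the higher powers more important for the $d$ quark. We have not calculated the order-$\alpha_s$ correction to the kernel, which is large for the elastic form factor [17]. As an illustration, a shift of $+0.3$ in $E_1$ would raise Eq. (15) to $0.02$. That correction, a lattice value of $\varphi_{21}$ and a determination of $R$ are the main inputs needed to sharpen the prediction.
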